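\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\RHom}{\mathsf{R}\!\operatorname{Hom}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\R}{\mathsf{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
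\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disc}{\mathrm{disc}}

\title{Higher Extensions of Abelian Schemes over Singular Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small\textsc{Abstract.} Let $A$ be an abelian scheme over a noetherian scheme $T$ of dimension $d$. We prove that the fppf extension groups $\Ext^i_T(A,\Gm)$ are torsion for $i>d+1$, and that this bound is optimal. If $T$ has rational singularities in characteristic zero, we show that $\Ext^i_T(A,\Gm)\simeq\HH^{i-1}(T,A^\vee)$ for all $i$. We also prove a rational Barsotti--Weil formula in every degree, and analogous results for the additive group.
\end{abstract}

\section{Introduction}

The Cartier dual of a commutative group stack is a truncation of the complex $\R\underline{\Hom}(-,\Gm[1])$. The exactness of this duality therefore depends on the fppf sheaves $\uExt^i(G,\Gm)$, for the groups $G$ out of which the stack is built. For an abelian scheme $A$ over $S$, these sheaves are known in degrees at most two. In degree zero the sheaf vanishes, and in degree one it is the dual abelian scheme $A^\vee$, by the Barsotti--Weil formula. Ribeiro and Rosengarten \cite[Thm.~4.3]{RR} proved that $\uExt^2(A,\Gm)$ vanishes, and hence that
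\begin{equation}\label{RR formula}
\Ext^2_T(A,\Gm)\simeq\HH^1(T,A^\vee)
\end{equation}
for every $S$-scheme $T$. Their theorem enters the recent proof of Brochard's duality conjecture by Dhillon and Nasserden \cite{DN}.

In higher degrees, Breen \cite[\S7]{Breen69} showed that $\Ext^i_T(A,\Gm)$ is torsion for $i\geq2$ when $T$ is regular. As is stressed in \cite{RR}, this does not determine the sheaves, because the fppf site contains singular schemes. Ribeiro and Rosengarten nevertheless expect $\uExt^i(A,\Gm)$ to be torsion for all $i\geq2$. In this paper we find the range of degrees, in terms of the dimension of the test scheme, in which that expectation holds.

\subsection*{A sharp vanishing theorem}

To our knowledge, it was not known that $\Ext^i_T(A,\Gm)$ is torsion for large $i$ when $T$ is a general singular scheme. Our main result gives the optimal bound.

\begin{introthm}[\ref{dimension}, \ref{sharp}]\label{thm A}
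Let $A$ be an abelian scheme over $S$, and let $T$ be a noetherian $S$-scheme of dimension $d$. For $i>d+1$, the groups
\[\Ext^i_T(A,\Gm)\qquad\text{and}\qquad\uExt^i(A,\Gm)(T)\]
are torsion, and the second one vanishes if $T$ is a $\Q$-scheme. If $A\neq0$, then for every $d\geq2$ there is a $d$-dimensional hypersurface singularity $T$, over a geometric point of $S$, such that neither group is torsion for $i=d+1$.
\end{introthm}

Together with \cite{RR}, this shows that for $A\neq0$ the sheaf $\uExt^i(A,\Gm)$ on the whole fppf site is torsion exactly when $i=0$ or $i=2$.

\subsection*{The role of the singularities}

The bound improves when the bad singularities of $T$ lie in small dimension. Call a point $y\in T$ \emph{mild} if $\cO_{T,y}$ is normal and either has dimension at most one, or is a two-dimensional rational singularity, or has depth at least three. For example, all points are mild on a variety with rational singularities in characteristic zero, and on a Cohen--Macaulay scheme that is regular in codimension two. Put
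\[s(T)=\sup\bigl\{\dim\overline{\{y\}} : y\in T\text{ is not mild}\bigr\},\]
with $s(T)=-\infty$ if all points are mild.

\begin{introthm}[\ref{singularities}, \ref{integral}]\label{thm B}
Let $A$ be an abelian scheme over an excellent scheme $T$. Then $\Ext^i_T(A,\Gm)$ and $\uExt^i(A,\Gm)(T)$ are torsion for $i>\max(1,s(T)+3)$. If $T$ is a $\Q$-scheme all of whose points are mild, then
\[\Ext^i_T(A,\Gm)\simeq\HH^{i-1}(T,A^\vee)\qquad\text{for all }i.\]
\end{introthm}

Thus \eqref{RR formula} extends to all degrees on such schemes. For an isolated singularity only degree three remains, and it is governed by the local Picard variety. We write $M_\Q$ for $M\otimes\Q$.

\begin{introthm}[\ref{isolated}]\label{thm C}
Let $A$ be an abelian variety over an algebraically closed field $k$, and let $T$ be the henselization of a normal $k$-variety at an isolated singular point. Suppose that $T$ is resolved by blowing up a subscheme supported at this point, with exceptional divisor $E$. Put $P=(\Pic^0_{nE/k})_{\mathrm{red}}$ for $n\gg0$. Then
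\[\Ext^3_T(A,\Gm)_\Q\simeq\Ext^1_k(A,P)_\Q.\]
\end{introthm}

\subsection*{The Barsotti--Weil formula in every degree}

For group schemes $G$ and $H$, let $\HH^i_m(G,H)$ be the kernel of $m^*-\operatorname{pr}_1^*-\operatorname{pr}_2^*$ on $\HH^i(G,H)$, where $m$ is the group law. In the form given in \cite[Thm.~3.1]{RR}, the Barsotti--Weil formula identifies $\Ext^1_T(A,H)$ with $\HH^1_m(A,H)$ for affine $H$. Up to torsion, this holds in all degrees.

\begin{introthm}[\ref{BW}]\label{thm D}
Let $A$ be an abelian scheme over a quasi-compact and quasi-separated scheme $T$, and let $H$ be a smooth separated commutative $T$-group scheme of finite presentation. Then the natural map $\Ext^i_T(A,H)_\Q\to\HH^i_m(A,H)_\Q$ is an isomorphism for all $i$.
\end{introthm}

\subsection*{The additive group}

In characteristic zero, $\uExt^1(\Ga,\Gm)$ is computed in \cite[Thm.~C]{RR}, where it is shown to measure the failure of seminormality. Our method applies to $\Ga$ as well, with all bounds lowered by one.

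\begin{introthm}[\ref{BW}, \ref{dimension}, \ref{singularities}, \ref{sharp}]\label{thm E}
Let $T$ be a quasi-compact and quasi-separated $\Q$-scheme. Then $\Ext^i_T(\Ga,\Gm)\simeq\HH^i_m(\mathbb{G}_{a,T},\Gm)_\Q$ for all $i$. If $T$ is excellent of dimension $d$, this group and $\uExt^i(\Ga,\Gm)(T)$ vanish for $i>d$ and for $i>\max(0,s(T)+2)$. For every $d\geq0$, both can be nonzero when $i=d$.
\end{introthm}

We do not compute the torsion that occurs in positive residue characteristic; see \cite{Breen75} for its vanishing in low degrees. Nor do we give a closed formula for the groups below our bounds when the singularities are not isolated.

\subsection*{Outline of the proofs}

Over a field, these results follow from Breen's argument: one decomposes the cohomology of the powers of $A$ into eigenspaces for multiplication by two. Over a singular base, no such decomposition is available in advance. We obtain it from a dévissage of sheaves of $\Q$-vector spaces on the lisse-étale site of $T$.

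Let $H$ be a smooth group scheme over a normal scheme with generic point $j\colon\eta\to T$. The cone of $H\to\R j_*H_\eta$ is supported in smaller dimension, which suggests an induction. Its cohomology sheaves, however, are not representable. For $H=\Gm$, one of them is essentially the sheaf of local divisor class groups. Theorem~\ref{devissage} shows that they are filtered by smooth group schemes over normal schemes of smaller dimension, up to sheaves that come from the small étale site. The latter do not contribute to extensions of $A$.

The filtration rests on two properties. First, the sections supported at a point of $T$ form a sheaf built from algebraic groups (Section~\ref{local section}). Second, a family of sections that vanishes at $x=0$, and is defined where a function $f$ is invertible, extends across $f=0$ after the substitution $x\mapsto f^nx$ (Section~\ref{devissage section}). The first property produces an algebraic group over a residue field, and the second spreads it out over the closure of the point. This proves Theorem~\ref{thm D} and the bounds for excellent schemes. To remove excellence from Theorem~\ref{thm A}, we use Theorem~\ref{thm D} to restrict extension classes to a relative curve in $A$.

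Several ingredients have close antecedents. Section~\ref{local section} adapts Boutot's local Picard scheme \cite{Boutot} and the Serre category of $1$-motivic sheaves of Ayoub and Barbieri-Viale \cite{ABV}. The substitutions $x\mapsto f^nx$ are Néron dilatations \cite[\S3.2]{BLR}. As in \cite[\S5]{RR}, we algebraize trivializations of gerbes by Tannaka duality. Lemma~\ref{mild} is a variant of the theorem of Danilov and Samuel on discrete class groups; see \cite{Lipman79}. The mechanism behind Theorem~\ref{thm C} is that of Mumford's normal surface whose group $\HH^2(X,\Gm)$ is not torsion \cite[Rem.~1.11]{Brauer}.

\section{Rational sheaves on the lisse-étale site}

All group schemes are commutative, and excellent schemes are noetherian. Let $T$ be a noetherian scheme. From now on, a \emph{sheaf on $T$} is an étale sheaf of $\Q$-vector spaces on the category of smooth $T$-schemes of finite type. When a group scheme or a module is used as a sheaf in this sense, it is understood to be tensored with $\Q$.

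We define cohomology on a filtered colimit of smooth algebras by passing to the colimit. In particular, sheaves can be restricted to $T_y=\Spec\cO_{T,y}$, and exactness can be tested on the strict henselizations of smooth $T$-schemes. For $\pi\colon Z\to T$ we put $\pi_*N(V)=N(V\times_TZ)$. This functor is exact if $\pi$ is finite.

Throughout, $G$ is either an abelian scheme, in which case we put $\delta=1$, or the additive group over a $\Q$-scheme, in which case we put $\delta=0$. The Breen--Deligne spectral sequence \cite[\S2]{RR} computes $\RHom_T(G,N)$ from the étale cohomology of the powers of $G$. Hence this functor commutes with filtered colimits of sheaves and with affine limits of base schemes, and $\RHom_T(G,\R\pi_*N)=\RHom_Z(G,N)$. For a smooth group scheme $H$, it computes the fppf groups $\Ext^i_T(G,H)_\Q$.

A sheaf is \emph{discrete} if it is pulled back from the small étale site of $T$. Let $N^\disc$ be the discrete sheaf attached to the restriction of $N$ to that site. The map $N^\disc\to N$ is injective, because a smooth scheme with nonempty closed fiber over a strictly henselian ring has a section. Consequently,
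\[N\longmapsto N^\flat=N/N^\disc\]
is an exact functor, which kills exactly the discrete sheaves.

\begin{lemma}\label{discrete}
Let $T$ be excellent, and let $D$ be a discrete sheaf.
\begin{enumerate}
\item[(a)] We have $\RG(G^m,D)=\RG(T,D)$.
\item[(b)] If $(B,I)$ is a henselian pair, with $B$ and $B/I$ noetherian and ind-smooth over $T$, then $\RG(B,D)=\RG(B/I,D)$.
\item[(c)] Higher direct images along open immersions, localizations $T_y\to T$ and finite morphisms preserve discreteness.
\end{enumerate}
\end{lemma}

\begin{proof}
On the small site, $D$ is a filtered colimit of constructible sheaves. A constructible sheaf embeds in a finite sum of sheaves $\pi_*\Q$, with $\pi\colon Z\to T$ finite and $Z$ normal and integral. Indeed, one normalizes the closure of a point in a finite extension trivializing the stalk, and uses noetherian induction. We may therefore assume that $D=\pi_*\Q$. A normal noetherian scheme has no higher étale cohomology with coefficients in $\Q$, so it suffices to compare connected components after base change to $Z$.

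In (a) the fibers are geometrically connected, and in (b) idempotents lift. For (c), let $B$ be a strict henselization of a smooth $T$-scheme, lying over a strict henselization $R$ of $T$. Then $Z_B\to Z_R$ is a disjoint union of faithfully flat maps of normal local schemes. It therefore induces a bijection on connected components over any open subset or localization of $T$. The finite case is base change for finite morphisms.
\end{proof}

We say that a bounded complex $N$ has \emph{property} (W) if $[2]^*-2$ is bijective on the cohomology of the cone of $\RHom_T(G,N)\to\RG(G,N)$. This property is stable under cones and under filtered colimits of sheaves. It implies that
\begin{equation}\label{primitive}
\Ext^i_T(G,N)\xrightarrow{\ \sim\ }\HH^i_m(G,N).
\end{equation}
Indeed, $[2]^*$ acts as $2$ on $\Ext^i_T(G,N)$. The connecting maps of the cone thus vanish, and $\Ext^i_T(G,N)$ is identified with the $2$-eigenspace in $\HH^i(G,N)$. Its image lies in $\HH^i_m(G,N)$ by additivity, and $\HH^i_m(G,N)$ lies in that eigenspace by restriction to the diagonal.

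The following lemma is a form of the argument of \cite{Breen69}.

\begin{lemma}\label{weights}
Let $N$ be a sheaf. Suppose that each $\HH^q(G^m,N)$ is a direct sum of eigenspaces of $[2]^*$, and that the $2$-eigenspace is an additive functor of the lattice $\Z^m$. Then $N$ has property \textup{(W)}, and $\Ext^q_T(G,N)$ is the $2$-eigenspace $\Psi^q$ of $\HH^q(G,N)$.
\end{lemma}

\begin{proof}
Consider the simplicial scheme $K(G,n)=G\otimes K(\Z,n)$. Its reduced rational chain complex agrees with $G_\Q[n]$ in homological degrees below $2n$, as one sees on stalks. Hence $\Ext^i_T(G,N)=\widetilde\HH^{n+i}(K(G,n),N)$ for $i<n-1$. In the spectral sequence of this simplicial scheme, only the $2$-eigenspaces contribute to these degrees. By additivity they form the rows $\Hom(K(\Z,n),\Psi^q)$, whose cohomology is $\Psi^q$ in degree $n$. The resulting edge map is the natural map $\Ext^q_T(G,N)\to\HH^q(G,N)$.
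\end{proof}

\begin{corollary}\label{generators}
\begin{enumerate}
\item[(a)] A discrete sheaf $D$ on an excellent scheme has property \textup{(W)}, and $\RHom_T(G,D)=0$.
\item[(b)] Let $J$ be a torus, an abelian variety or the additive group over a field $k$. Then $J$ has property \textup{(W)}, and $\Ext^i_k(G,J)_\Q=0$ for $i>\delta$. If $J$ is an abelian variety, this vanishing holds for $i>0$.
\item[(c)] If $A$ is an abelian scheme over a noetherian ring $R$ and $M$ is an $R$-module, then $\Ext^i_R(A,M)_\Q=0$ for $i\neq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $[2]^*$ is the identity by Lemma~\ref{discrete}. In (c), it acts as $2^q$ on $\HH^q(A^m,M)=\bigwedge^q\HH^1(A^m,\cO)\otimes M$. This also gives (b) for $J=\Ga$ when $G$ is abelian. When $G=J=\Ga$, use the grading of the polynomial ring.

Let $X$ be smooth over $k$. Then $\HH^q(X,\Gm)$ is torsion for $q\geq2$ \cite[Prop.~1.4]{Brauer}. The units on $G^m$ are constant, and $\Pic(G^m)_\Q$ is the sum of $\Pic^0(G^m)_\Q$ and a $4$-eigenspace, by the theorem of the cube; it is zero for $G=\Ga$. This treats $\Gm$. Every torus is, up to isogeny, a direct factor of a product of separable Weil restrictions of $\Gm$.

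Finally, let $J$ be an abelian variety. Rational maps from $X$ to $J$ are morphisms, so on $X$ the sheaf $J$ is a direct image from the generic points. Thus $\HH^q(X,J)$ is torsion for $q\geq1$. Moreover, $J(G^m)=J(k)\oplus\Hom(G^m,J)$.
\end{proof}

We can pass from groups to fppf sheaves by means of norms.

\begin{proposition}\label{fppf}
The fppf sheaf $\uExt^i(G,\Gm)\otimes\Q$ is the étale sheafification of $T\mapsto\Ext^i_T(G,\Gm)_\Q$. In particular, its value on a strictly henselian ring $R$ is $\Ext^i_R(G,\Gm)_\Q$.
\end{proposition}

\begin{proof}
Let $\mathscr E$ be the étale sheafification. For $\pi\colon T'\to T$ finite locally free of degree $n>0$, the norm $\pi_*\Gm\to\Gm$ induces $\pi_*\colon\mathscr E(T')\to\mathscr E(T)$. This map is compatible with base change and satisfies $\pi_*\pi^*=n$. Thus $\pi^*$ is injective. If $\operatorname{pr}_1^*\xi=\operatorname{pr}_2^*\xi$ on $T'\times_TT'$, then $\pi^*\pi_*\xi=n\xi$, so $\xi$ descends. Étale covers and finite locally free covers generate the fppf topology \cite[Tag 05WN]{Stacks}, so $\mathscr E$ is an fppf sheaf.
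\end{proof}

\section{Sections supported at a point}\label{local section}

In this section and the next, $T$ is excellent. For $y\in T$, let $\iota\colon\Spec k(y)\to T_y$ be the closed point, and let $h$ be the inclusion of its complement. We write $\sH^q_y(N)$ for the cohomology sheaves of the fiber of $N|_{T_y}\to\R h_*h^*N$. By Lemma~\ref{discrete}(c), these functors preserve discreteness, and $\sH^q_y(N^\flat)=\sH^q_y(N)^\flat$.

If $N\neq0$, then $\sH^0_y(N)\neq0$ for some $y$. Indeed, take a nonzero section, and choose $y$ maximal under generization in the image of its support.

\begin{definition}
Let $\cM_y$ be the smallest class of sheaves on $T_y$ that is closed under subsheaves, quotients, extensions and direct sums, and contains the discrete sheaves and $\iota_*J$ for every group scheme $J$ locally of finite type over $k(y)$.

A nonzero group over a field is \emph{basic} if it is a torus, an abelian variety, or $\Ga$ in characteristic zero, and has no smooth connected subgroups other than zero and itself.
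\end{definition}

Note that $\cM_y$ contains the modules of finite length.

\begin{lemma}\label{simple}
If $N\in\cM_y$ is not discrete, then $N^\flat$ contains $(\iota_*J)^\flat$ for some basic group $J$ over $k=k(y)$.
\end{lemma}

\begin{proof}
On smooth $k$-schemes, a group scheme locally of finite type agrees with its largest smooth subgroup \cite[Lem.~C.4.1]{CGP}. Its component group is discrete. Its identity component has a composition series whose factors $J$ have no nonzero proper smooth connected subgroups. In characteristic zero, these factors are basic. In characteristic $p$, either $pJ=0$ and $J_\Q=0$, or $pJ=J$, so that $J$ is semi-abelian and basic. It therefore suffices to prove that $(\iota_*J)^\flat$ is a simple object for basic $J$. For then $N^\flat$ has a well-ordered filtration with such quotients, for every $N\in\cM_y$.

Smooth $k$-schemes and their morphisms lift étale-locally to $T_y$. Hence every subsheaf of $\iota_*J$ has the form $\iota_*M$, for a subsheaf $M$ of $J$. Assume that $M$ is not discrete; we must show that $M=J$. Restricting a nonconstant section to a general curve, we find a smooth connected affine curve $C$ and a nonconstant map $\sigma\colon C\to J$ in $M(C)$. The differences of values of $\sigma$ on the geometric components of $C$ generate a nonzero smooth connected $k$-subgroup, which must be $J$.

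Let $K$ be a separable closure of $k(J)$, and let $g\in J(K)$ be the generic point. Then $g=\sum\pm\sigma(c_i)$ with $c_i\in C(\overline K)$. We claim that $g\in M(K)$. This is clear in characteristic zero. In characteristic $p$, it suffices to show that $\sigma(P)\in M(K)$ for each closed point $P$ of $C_K$, where $\sigma$ is extended additively to divisors.

Choose a projective completion of $C_K$. By Rosenlicht's theorem \cite[Ch.~III, Thm.~1]{Serre}, there is an effective Cartier divisor $D$, with support the boundary, such that $\sigma(\operatorname{div}\varphi)=0$ whenever $\varphi\equiv1\bmod D$. Let $Q\subset C_K$ be a sufficiently ample divisor that is étale over $K$. A general section $\varphi$ of $\cO(P+Q)$ with $\varphi\equiv1\bmod D$ has an étale zero divisor $Q'\subset C_K$, since vanishing to order two at a given point imposes two independent conditions. Therefore $\sigma(P)=\sigma(Q')-\sigma(Q)$ lies in $M(K)$.

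It follows that $M$ contains the inclusion of a dense open subscheme $J^\circ\subset J$. The difference map $J^\circ\times J^\circ\to J$ is smooth and surjective, so $M=J$.
\end{proof}

We will use the following consequence of Popescu's theorem \cite[Tag 0AH5]{Stacks}, to which we refer as \emph{approximation}. Let $(B,I)$ be a henselian pair, with $B$ a noetherian G-ring, and let $\mathscr F$ be a functor on $B$-algebras commuting with filtered colimits. Then every element of $\mathscr F(\widehat B)$ agrees, modulo any given power of $I$, with an element of $\mathscr F(B)$.

\begin{lemma}\label{picard}
Let $Y$ be the blow-up of a finite $T_y$-scheme along a subscheme supported over $y$. Let $E$ be the exceptional divisor and $g\colon Y\to T_y$ the projection. For $n\gg0$, the map $\R^1g_*\mathbb G_{m,Y}\to\R^1g_*\mathbb G_{m,nE}$ is an isomorphism. This sheaf lies in $\cM_y$.
\end{lemma}

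\begin{proof}
The line bundle $\cO_E(-E)$ is ample. Choose $n$ such that $\HH^q(E,\cO_E(-mE))=0$ for $q=1,2$ and $m\geq n$. Let $B$ be a strict henselization of a smooth $T_y$-scheme at a point over $y$. By flat base change, line bundles on $(nE)_B$, and their trivializations, lift successively to all $(mE)_B$.

Suppose that a line bundle on $Y_B$ is trivial on $(nE)_B$. By the theorem on formal functions, a trivializing section lifts to $Y_B$. It vanishes nowhere, since $Y_B$ is proper over the local ring $B$. Conversely, a compatible system of line bundles on the $(mE)_B$ algebraizes over the $\mathfrak m_y$-adic completion of $B$. Approximation gives a line bundle on $Y_B$ with the same restriction to $(nE)_B$. This proves the first assertion.

For the second, $\R^1g_*\mathbb G_{m,nE}$ maps to $\iota_*\Pic_{E_{\mathrm{red}}/k(y)}$. Filtering the nilradical of $nE$ by its powers shows that the kernel is a successive extension of subquotients of modules of finite length.
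\end{proof}

\begin{definition}
A \emph{block} is a sheaf $\pi_*H$, where $\pi\colon Z\to T$ is finite, $Z$ is normal and integral, and $H$ is a smooth separated $Z$-group scheme of finite type with basic generic fiber.
\end{definition}

\begin{proposition}\label{finiteness}
Let $y\in T$.
\begin{enumerate}
\item[(a)] If $H$ is a smooth separated $T$-group scheme of finite type, then $\sH^0_y(H)\in\cM_y$.
\item[(b)] If $\pi_*H$ is a block, then $\sH^q_y(\pi_*H)\in\cM_y$ for $q\leq1$.
\item[(c)] If $\pi_*\Gm$ is a block, then $\sH^2_y(\pi_*\Gm)\in\cM_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $T=T_y$.

(a) Let $\mathfrak a=\HH^0_{\mathfrak m_y}(\cO_{T,y})$, an ideal of finite length. Since $H$ is separated, a section supported over $y$ vanishes modulo $\mathfrak a$. Filter such sections by the ideals $\mathfrak m_y^i\mathfrak a$. The graded pieces are modules of finite length, together with $\iota_*H_{k(y)}$ if $\mathfrak a$ is the unit ideal.

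(b) Let $K$ be the function field of $Z$, and put $J=H_K$. If $Z=\Spec K$, the block is a Weil restriction of $J$ and there is nothing to prove. Otherwise $\sH^0_y$ vanishes, and $\sH^1_y$ is a direct sum of contributions from the points $y'$ of $Z$ over $y$.

Suppose that $O=\cO_{Z,y'}$ is a discrete valuation ring, with uniformizer $\varpi$. The contribution of $y'$ is the sheafification of $V\mapsto J(V_K)/H(V_O)$. If $J$ is semi-abelian, let $\cN$ be its Néron model locally of finite type \cite[\S\S1.4, 10.1]{BLR}, so that $J(V_K)=\cN(V_O)$. If $J=\Ga$, put $\cN=\Ga$; the quotient of $J(V_K)$ by $\cN(V_O)$ is then given by $K/O$, a union of modules of finite length. For $n\gg0$, the group $H$ contains the kernel $\cN_n$ of reduction modulo $\varpi^n$ on $\cN$. Indeed, affine coordinates of $H$ at the origin are algebraic power series in étale coordinates of $\cN$, and they become integral when the latter are rescaled by a power of $\varpi$. Finally, $\cN/\cN_n$ is a successive extension of modules of finite length, a Weil restriction of the identity component of the special fiber, and a discrete sheaf. So the contribution of $y'$ lies in $\cM_y$.

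Suppose that $\dim\cO_{Z,y'}\geq2$. We show that the contribution of $y'$ is discrete. Replace $T$ by its strict henselization, and $Z$ by a local component $\Spec O$ with punctured spectrum $U$. Let $\sigma\in H(V_U)$, where $V$ is smooth over $T$. Working locally on $V$, we may assume that its closed fiber is geometrically irreducible and that it has a section $e$. Since $\sigma(e)$ comes from the small site, we may also assume that $\sigma(e)=0$. We must show that $\sigma$ extends to $V_O$.

Let $\varphi$ be a function on an affine neighborhood of the zero section of $H$. The rational function $\sigma^*\varphi$ is regular along $e(U)$. Its expansion in coordinates $t$ along $e$ has coefficients in $\Gamma(U,\cO)=O$. Now $O[[t]]$ is faithfully flat over the local ring of $V_O$ at the closed point of $e$, so $\sigma^*\varphi$ is regular at that point. Hence $\sigma$ is defined on a dense open subset of every fiber, and at all points of codimension at most one. Weil's extension theorem \cite[\S4.4, Thm.~1]{BLR} says that such a map, from a smooth scheme to a smooth separated group over a normal base, is defined everywhere.

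(c) Let $U\subset Z$ be the complement of the fiber over $y$. The sheaf in question is the sheafification of $V\mapsto\Pic(V_U)_\Q$. Extend a line bundle $\sL$ on $V_U$ to a coherent sheaf on $V_Z$. By \cite[I, Thm.~5.2.2]{RG}, its strict transform is flat over some blow-up $Y\to Z$ with center over $y$. Since $V_Y\to Y$ is smooth, this strict transform is a perfect complex. Its determinant extends $\sL$ to $V_Y$. Thus $\sH^2_y(\pi_*\Gm)$ is a sum of images of the sheaves of Lemma~\ref{picard}.
\end{proof}

\section{A dévissage by smooth group schemes}\label{devissage section}

For a ring $R$ and a finite set of variables $x$, let $R\{x\}$ be the henselization of $R[x]$ along $(x)$. For $f\in R$, put $R_f=R[1/f]$, and let $R\{x\}_\infty$ be the colimit of $R\{x\}$ under the \emph{dilatation} $x\mapsto fx$. Then
\begin{equation}\label{dilatation}
R\{x\}_\infty=R\oplus(x)R_f\{x\}.
\end{equation}
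Indeed, the analogous identity for polynomial rings is clear, henselization commutes with filtered colimits, and whether a pair is henselian depends only on its ideal as a nonunital ring. In particular, $R\{x\}_\infty[1/f]=R_f\{x\}$ and $R\{x\}_\infty/f=R/f$.

A tilde will denote the reduced part of cohomology, that is, the summand killed by restriction to $x=0$. For $R$ ind-smooth over $T$, let $\Phi_{R,f}(N)$ be the fiber of
\[\widetilde{\RG}(R\{x\}_\infty,N)\longrightarrow\widetilde{\RG}(R_f\{x\},N).\]

\begin{definition}
A sheaf $N$ satisfies \emph{condition} $(\mathrm C_q)$ if
\begin{enumerate}
\item[(i)] $\HH^p\Phi_{R,f}(N)=0$ for $p\leq q$, for every strict henselization $R$ of $T$, every $f\in R$ and any number of variables;
\item[(ii)] $\sH^p_y(N)\in\cM_y$ for $p<q$ and every $y\in T$.
\end{enumerate}
It is \emph{tame} if it satisfies $(\mathrm C_1)$. Its \emph{dimension} $\dim N$ is the supremum of $\dim\overline{\{y\}}$ over the points $y$ such that $N|_{T_y}$ is not discrete.
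\end{definition}

These conditions can be checked on the local schemes $T_y$. By Lemma~\ref{discrete}, discrete sheaves satisfy all of them, and $N$ satisfies $(\mathrm C_q)$ if and only if $N^\flat$ does. Each $(\mathrm C_q)$ is stable under extensions and filtered colimits. The long exact sequences also show that the kernel of a map of tame sheaves is tame, and that the quotient of a tame sheaf by a subsheaf satisfying $(\mathrm C_2)$ is tame.

The goal of this section is the following theorem.

\begin{theorem}\label{devissage}
Let $T$ be affine and excellent, and let $N$ be a tame sheaf. Then $N$ has an exhaustive well-ordered filtration $(N_\alpha)$, continuous at limit ordinals, such that $N_0=N^\disc$ and $N_{\alpha+1}/N_\alpha\simeq M_\alpha^\flat$ for blocks $M_\alpha$ of dimension at most $\dim N$. Moreover, $N$ satisfies $(\mathrm C_2)$, and cokernels of maps of tame sheaves are tame.
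\end{theorem}

We first check that the sheaves we need are tame.

\begin{lemma}\label{groups tame}
Smooth separated $T$-group schemes of finite type are tame. Blocks satisfy $(\mathrm C_2)$, and blocks of the form $\pi_*\Gm$ satisfy $(\mathrm C_3)$.
\end{lemma}

\begin{proof}
Part (ii) of each condition is Proposition~\ref{finiteness}. For (i), let $\pi\colon Z\to T$ be any finite morphism, and let $H$ be a smooth separated $Z$-group scheme of finite type. Write $Z_R=\Spec R'$, a finite union of strictly henselian local schemes. Étale coordinates along the zero section identify the reduced sections of $H$ over $R'\{x\}$, and over $R'_f\{x\}$, with tuples of elements of the ideal $(x)$. By \eqref{dilatation}, the map defining $\Phi_{R,f}(\pi_*H)$ is bijective in degree zero. Its source has no higher cohomology, since $R\{x\}$ is strictly henselian.

It remains to show that an $H$-torsor or a $\Gm$-gerbe $X$ over the G-ring $B=R'_f\{x\}$ is trivial if it is trivial modulo $(x)$. Since $X$ is smooth, a point modulo $(x)$ lifts compatibly modulo all powers of $(x)$. For a noetherian algebraic stack with affine diagonal, one has $X(\widehat B)=\lim X(B/(x)^n)$ by \cite[Cor.~1.5]{HR}. So $X$ has a point over $\widehat B$, and approximation gives a point over $B$.
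\end{proof}

\begin{lemma}\label{generic}
Let $\pi_*H$ be a block, with $\pi\colon Z\to T$ and generic fiber $J$. Let $K$ be the function field of $Z$, and let $j\colon\Spec K\to T$ be the natural map. Then $\R^qj_*J=0$ for $q\geq2$, and the sheaves
\[j_*J,\qquad j_*J/\pi_*H,\qquad\R^1j_*J\]
are tame, of dimensions at most $\dim Z$, $\dim Z-1$ and $\dim Z-2$. If $H=\Gm$, the second sheaf is discrete, and $\sH^0_y(\R^1j_*\Gm)^\flat\simeq\sH^2_y(\pi_*\Gm)^\flat$ for all $y$.
\end{lemma}

\begin{proof}
The vanishing results recalled in the proof of Corollary~\ref{generators} show that $\R^qj_*J=0$ for $q\geq2$, and also for $q=1$ unless $J$ is a torus.

Let $z$ be the image of $j$. For a strict henselization $R$, the ring $R\otimes K$ is a finite product of fields. Over a factor in which $f\neq0$, the map $R\{x\}_\infty\to R_f\{x\}$ becomes an isomorphism. Over a factor in which $f=0$, both augmentation ideals become zero. Thus $\Phi_{R,f}(\R j_*J)=0$, and $\HH^p\Phi_{R,f}(j_*J)=0$ for $p\leq1$. For $y\neq z$, the complex $\R j_*J$ has no local cohomology at $y$. It follows that $j_*J$ is tame. Its quotient by $\pi_*H$ is tame by Lemma~\ref{groups tame}, and it vanishes on $T_z$.

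For $\R^1j_*J$, we may replace $Z$ by its normalization in a splitting field of the torus, since tameness passes to direct summands. So assume that $H=\Gm$. Taking valuations embeds $j_*\Gm/\pi_*\Gm$ in the sum of the direct images of $\Q$ from the codimension one points of $Z$. This quotient is therefore discrete by Lemma~\ref{discrete}(c). Up to a discrete sheaf, the cone of $\pi_*\Gm\to\R j_*\Gm$ is thus $\R^1j_*\Gm[-1]$. This gives the formula for $\sH^0_y$, as well as
\[\HH^p\Phi_{R,f}(\R^1j_*\Gm)\simeq\HH^{p+2}\Phi_{R,f}(\pi_*\Gm).\]
Condition $(\mathrm C_3)$ for $\pi_*\Gm$ now implies $(\mathrm C_1)$ for $\R^1j_*\Gm$. If $\dim\overline{\{y\}}\geq\dim Z-1$, then $Z\times_TT_y$ is regular, so $\R^1j_*\Gm$ vanishes on $T_y$.
\end{proof}

The next three lemmas construct a block inside a tame sheaf.

\begin{lemma}\label{global}
Let $T=\Spec O$, let $f\in O$, and let $N$ be tame. Then $\widetilde N(O\{x\}_\infty)\to\widetilde N(O_f\{x\})$ is bijective.
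\end{lemma}

\begin{proof}
By \eqref{dilatation}, the complex $\Phi_{O,f}(N)$ is the reduced part of the cohomology of $\Spec O\{x\}_\infty$ with support in the closed subscheme $\Spec O/f$. It is therefore the hypercohomology of a complex of étale sheaves on $\Spec O/f$. At a point where $T$ has strict henselization $R$, the strict henselization of $O\{x\}_\infty$ is $R\{x\}_\infty$. So the stalks of this complex are the $\Phi_{R,f}(N)$, which lie in degrees at least two.
\end{proof}

\begin{lemma}\label{models}
Let $O'$ be a noetherian domain, and let $J$ be a smooth connected group of dimension $r$ over its fraction field. For every sufficiently divisible $f\neq0$, the group $J$ extends to a smooth separated group $J_f$ over $O'_f$ with a point $\varepsilon\in J_f(O'\{t_1,\dots,t_r\}[1/f])$ such that $\varepsilon(0)=0$ and the following hold.
\begin{enumerate}
\item[(a)] We have $\varepsilon(t)+\varepsilon(t')=\varepsilon(F(t,t'))$, for a tuple $F$ of elements of $(t,t')O'\{t,t'\}$.
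\item[(b)] For every $n\geq1$, the group $J_f$ extends to a smooth separated group $H_n$ of finite type over $O'$ with this property: if $B$ is a flat henselian local $O'$-algebra with $f$ in its maximal ideal, then $b\mapsto\varepsilon(f^nb)$ is a bijection from $B^r$ onto $H_n(B)\subset J_f(B[1/f])$.
\end{enumerate}
These properties persist when $\varepsilon(t)$ is replaced by $\varepsilon(ft)$.
\end{lemma}

\begin{proof}
Spread out $J$ so that its zero section has an affine neighborhood
\[W=\Spec O'_f[t,w]/(p),\]
étale over the affine space with coordinates $t$. Here $w$ and $p$ are tuples of the same length, and after a linear change we may assume that $p=w+(\text{terms of degree}\geq2)$. Let $\varepsilon$ be the germ at the origin inverse to $t$. Addition and inversion are given by series $t+t'+\cdots$ and $-t+\cdots$, with entries in $O'_f\{t,t'\}$ and $O'_f\{t\}$. Rescale $t$ and $w$ by a large power of $f$. Then $p$ has coefficients in $O'$ and $p\equiv w\bmod f$. By \eqref{dilatation}, we may also assume that the two series have entries in $O'\{t,t'\}$, and that the identities defining them hold over $O'\{t,t'\}[1/f]$. This gives (a).

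Put $W_n=\Spec O'[t,w]/(f^{-n}p(f^nt,f^nw))$. This scheme is étale over $\mathbb A^r_{O'}$, is isomorphic to it modulo $f$, and becomes $W$ after inverting $f$. Glue it to $J_f$ along $W$ to obtain a smooth scheme $H_n$. Hensel's lemma gives the description of $H_n(B)$. By (a) and its analogue for inversion, $H_n(B)$ is a subgroup of $J_f(B[1/f])$. Applying this to the henselizations of $H_n\times H_n$ shows that the group structure extends to $H_n$. The zero section is closed, so $H_n$ is separated.
\end{proof}

\begin{lemma}\label{extension}
Let $T=\Spec O$, and let $N$ be a nonzero tame sheaf with $N^\disc=0$. Then $N$ contains $M^\flat$ for some block $M$.
\end{lemma}

\begin{proof}
Choose $z$ with $\sH^0_z(N)\neq0$. Lemma~\ref{simple} provides a basic group $J$ over $k(z)$ and a map $\varphi\colon\iota_*J\to N|_{T_z}$ with discrete kernel. Let $\pi\colon Z=\Spec O'\to T$ be the normalization of the closure of $z$. Choose $f\in O$, not vanishing at $z$, such that Lemma~\ref{models} applies and $\pi$ is a closed immersion over $U=\Spec O_f$.

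\emph{Step 1: extension over $U$.} We claim that the sheaf $\pi_*J_f$ on $U$ is finitely presented. It is the cokernel of a map $\pi_*\Q[J_f^2]\to\pi_*\Q[J_f]$. Covering these schemes by affine opens, we reduce to $\pi_*\Q[V_Z]$, with $V$ affine and étale over an affine space over $U$. This sheaf is the quotient of $\Q[V]$ by $\Q[V\setminus V_Z]$ and by the differences of points that are congruent modulo the ideal $(g_1,\dots,g_e)$ of $Z$. The coordinates of two such points differ by $\sum g_iu_i$, so these pairs are parametrized by an étale scheme of finite type over the product of $V$ with an affine space. This proves the claim. After shrinking $U$, the map $\varphi$ therefore extends to $\varphi\colon\pi_*J_f\to N|_U$.

\emph{Step 2: extension across $f=0$.} Choose a presentation of $O$-modules
\[O^{a'}\xrightarrow{\ \rho\ }O^a\longrightarrow(O')^r\longrightarrow0.\]
Through the surjection, regard $\varepsilon$ as a section $\varepsilon(x)$ of $\pi_*J_f$ over $O\{x\}[1/f]$, where $x=(x_1,\dots,x_a)$. Lift $F$ to an $a$-tuple of elements of $(x,x')O\{x,x'\}$. By Lemma~\ref{global}, after replacing $\varepsilon(x)$ by some $\varepsilon(f^cx)$, the section $\varphi(\varepsilon)$ extends to $\gamma\in\widetilde N(O\{x\})$. The reduced sections
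\begin{equation}\label{relations}
\gamma(x+\rho u)-\gamma(x)\qquad\text{and}\qquad\gamma(F(x,x'))-\gamma(x)-\gamma(x')
\end{equation}
vanish after inverting $f$. By Lemma~\ref{global} again, there is an $n\geq1$ such that they vanish once all the variables are multiplied by $f^{n-1}$.

Let $B$ be a strict henselization of a smooth $T$-scheme at a point where $f=0$. Elements of $fB$ may be substituted for the variables. By Lemma~\ref{models}(b), every element of $\pi_*H_n(B)$, before tensoring with $\Q$, has the form $\varepsilon(f^nb)$, with $b\in B^a$ unique modulo $\rho(B^{a'})$. Set
\[\psi(\varepsilon(f^nb))=\gamma(f^nb).\]
This is well defined by the first relation in \eqref{relations}, and additive by the second. It agrees with $\varphi$ on $B[1/f]$.

Since $\varepsilon$ and $\gamma$ are defined on an étale neighborhood of $x=0$, the same formula defines $\psi$ of a given section on an étale neighborhood of the point. These local definitions agree with each other at the stalks where $f=0$, and with $\varphi$ at the other stalks. For the same reason, they are compatible with morphisms of smooth $T$-schemes. We obtain a map of sheaves $\psi\colon M=\pi_*H_n\to N$ extending $\varphi$.

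\emph{Step 3: the kernel.} The sheaf $M$ embeds in the direct image of $M|_{T_z}$. Hence $\ker\psi$ embeds in the direct image of its restriction to $T_z$, which is discrete. By Lemma~\ref{discrete}(c), $\ker\psi$ is discrete. Since $N^\disc=0$, it equals $M^\disc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{devissage}]
Start with $N_0=N^\disc$. Suppose that $N_\alpha$ has been constructed and satisfies $(\mathrm C_2)$. Then $N/N_\alpha$ is tame, and its discrete part is zero. If it is nonzero, Lemma~\ref{extension} gives a subsheaf $M_\alpha^\flat$, whose preimage we call $N_{\alpha+1}$. At limit ordinals we take unions. All these sheaves satisfy $(\mathrm C_2)$ by Lemma~\ref{groups tame}, and the process reaches $N$ for reasons of cardinality. As $M_\alpha^\flat$ is a subquotient of $N$, we have $\dim M_\alpha\leq\dim N$.

Thus every tame sheaf satisfies $(\mathrm C_2)$, and a quotient of a tame sheaf by a tame subsheaf is tame. Applying this first to the image of a map and then to its cokernel gives the last assertion.
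\end{proof}

\section{The vanishing theorems}

\begin{proposition}\label{tame bound}
Let $N$ be a tame sheaf on an excellent scheme $T$. Then $N$ has property \textup{(W)}, and $\Ext^i_T(G,N)=0$ for $i>\dim N+\delta$.
\end{proposition}

\begin{proof}
First let $T$ be local, and argue by induction on $e=\dim N$. Discrete sheaves are treated in Corollary~\ref{generators}(a). Both assertions are stable under extensions and filtered colimits. By Theorem~\ref{devissage}, we may thus assume that $N=\pi_*H$ is a block of dimension at most $e$. In the notation of Lemma~\ref{generic}, consider the triangle
\[\pi_*H\longrightarrow\R j_*J\longrightarrow\mathscr K.\]
The middle term has property (W), and $\RHom_T(G,\R j_*J)=\RHom_K(G,J)$ lies in degrees at most $\delta$, by Corollary~\ref{generators}(b). The cohomology sheaves of $\mathscr K$ lie in degrees $0$ and $1$. They are tame, of dimensions at most $e-1$ and $e-2$. By induction, $\mathscr K$ has property (W), and $\RHom_T(G,\mathscr K)$ lies in degrees at most $e-1+\delta$. The assertions for $\pi_*H$ follow.

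In general, we use the Zariski local-to-global spectral sequence. Property (W) can be checked on stalks. By the local case, the Zariski sheaf attached to $U\mapsto\Ext^q_U(G,N)$ has nonzero stalk at $y$ only if $q\leq\dim(N|_{T_y})+\delta$. This forces $\dim\overline{\{y\}}\leq\dim N+\delta-q$. By Grothendieck's vanishing theorem, that sheaf has no cohomology in degrees above $\dim N+\delta-q$.
\end{proof}

\begin{theorem}\label{BW}
Let $T$ be quasi-compact and quasi-separated, and let $H$ be a smooth separated $T$-group scheme of finite presentation. Then $\Ext^i_T(G,H)_\Q\to\HH^i_m(G,H)_\Q$ is an isomorphism for all $i$.
\end{theorem}

\begin{proof}
Both sides commute with affine limits of schemes. We may thus assume that $T$ is of finite type over $\Z$, or over $\Q$ if $G=\Ga$. Then $H$ is tame by Lemma~\ref{groups tame}, and we conclude by Proposition~\ref{tame bound} and \eqref{primitive}.
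\end{proof}

\begin{theorem}\label{dimension}
Let $T$ be a noetherian scheme of dimension $d$.
\begin{enumerate}
\item[(a)] If $T$ is excellent and $H$ is a smooth separated group scheme of finite type, then $\Ext^i_T(G,H)$ and $\uExt^i(G,\Gm)(T)$ are torsion for $i>d+\delta$.
\item[(b)] If $A$ is an abelian scheme, then $\Ext^i_T(A,\Gm)$ and $\uExt^i(A,\Gm)(T)$ are torsion for $i>d+1$, without any assumption of excellence. If $T$ is a $\Q$-scheme, the second group vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Propositions~\ref{tame bound} and \ref{fppf}.

For (b), recall that the étale cohomological dimension of a noetherian scheme, for sheaves of $\Q$-vector spaces, is at most its Krull dimension. The étale version of the local-to-global argument above, together with Proposition~\ref{fppf}, reduces us to the following claim: \emph{if $R$ is noetherian and strictly henselian of dimension $d$, then $\Ext^i_R(A,\Gm)_\Q=0$ for $i>d+1$.} We argue by induction on $d$.

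For a square-zero ideal $I\subset R$, the kernel of $\mathbb G_{m,R}\to\mathbb G_{m,R/I}$ on smooth $R$-schemes is the module $I$. By Corollary~\ref{generators}(c), we may thus assume that $R$ is reduced. Abelian schemes over normal noetherian rings are projective \cite[Thm.~XI.1.4]{Raynaud}. By a limit argument, $A$ is projective over the normalization of $R$, and hence over a finite birational extension $R'$. If $\mathfrak c$ is the conductor, we have an exact sequence
\begin{equation}\label{milnor}
0\to\mathbb G_{m,R}\to\mathbb G_{m,R'}\oplus\mathbb G_{m,R/\mathfrak c}\to\mathbb G_{m,R'/\mathfrak c}\to0,
\end{equation}
in which direct images are omitted. The rings $R/\mathfrak c$ and $R'/\mathfrak c$ have dimension less than $d$. By induction, we may replace $R$ by the local factors of $R'$, and so assume that $A$ is projective. We may also assume that $A\neq0$.

By Bertini's theorem, there is a complete intersection curve $C\subset A$ that is smooth over $R$. Its closed fiber is geometrically connected and generates the closed fiber of $A$. For $n\gg0$, the sum map $\sigma\colon C^n\to A$ is flat and surjective on closed fibers. Indeed, it factors there as
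\[C^n\to\operatorname{Sym}^nC\to\Pic^n_C\to A,\]
where the middle map is geometrically a projective bundle. By \cite[Lem.~3.1]{KV}, successive general hypersurfaces of large degree cut the closed fiber of $C^n$ down to a smooth scheme that is finite over the closed fiber of $A$, and hence flat over it. Lifting their equations, we obtain $D\subset C^n$ such that $D\to A$ is finite, flat and surjective.

By Theorem~\ref{BW}, it suffices to show that every $\xi\in\HH^i_m(A,\Gm)_\Q$ vanishes. We have $\xi|_C=0$, because $\dim C\leq d+1<i$. Hence $\sigma^*\xi=\sum_j\operatorname{pr}_j^*(\xi|_C)=0$, and $\xi|_D=0$. Taking the norm from $D$ to $A$ gives $\xi=0$, proving the claim.

Over a $\Q$-scheme, $A[n]$ is étale-locally constant, so $\uExt^q(A[n],\Gm)=0$ for $q\geq1$. Multiplication by $n$ is therefore bijective on $\uExt^i(A,\Gm)$ for $i\geq2$. This gives the last assertion.
\end{proof}

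We now turn to the dependence on the singularities. Recall that a two-dimensional normal local ring is \emph{rational} if $\HH^1(Y,\cO_Y)=0$ for every normal modification $Y$ of its spectrum.

\begin{lemma}\label{mild}
If $y$ is a mild point of an excellent scheme $T$, then $\sH^2_y(\Gm)$ is discrete.
\end{lemma}

\begin{proof}
The sheaf vanishes if $\cO_{T,y}$ is regular, so assume that $\dim\cO_{T,y}\geq2$. Let $R$ be the strict henselization at $y$, let $U$ be its punctured spectrum, and put $B=R\{x\}$ with a single variable $x$. If $J$ is basic, then $(\iota_*J)^\flat$ has nonzero reduced sections over $B$. By Proposition~\ref{finiteness}(c) and Lemma~\ref{simple}, it suffices to show that a line bundle $\sL$ on $U_B$ is trivial if it is trivial modulo $x$.

Suppose that $\cO_{T,y}$ is two-dimensional and rational. By the proof of Proposition~\ref{finiteness}(c), $\sL$ extends to $Y_B$ for a normal modification $Y$ of $T_y$ that is an isomorphism away from $y$. Twisting by the inverse of its restriction to $x=0$, we may assume that the extension is trivial modulo $x$. Since $\HH^1(Y_R,\cO)=0$, a trivializing section lifts modulo all powers of $x$. As in Lemma~\ref{picard}, it then lifts to a trivializing section on $Y_B$.

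Suppose that the depth is at least three. We first show that $\HH^1(U_B,\sL)$ is a finite $B$-module, which may be checked after completing $B$. By Grothendieck's finiteness theorem \cite[Exp.~VIII, Cor.~2.3]{SGA2}, it suffices that $\sL$ have depth at least two at each point of $U_B$ whose closure meets the complement of $U_B$ in codimension one. That complement has dimension one. So such a point has height at least $\dim R-1\geq2$, and the depth condition follows from normality.

Now $\HH^1(U,\cO)=0$, so $x$ acts surjectively on $\HH^1(U_B,\sL)$. This module vanishes by Nakayama's lemma. A trivializing section modulo $x$ therefore lifts to $U_B$. If the lift had a zero, the closure of its zero locus would meet $\{x=0\}$ in dimension at least $\dim R-1$. But this intersection is contained in the closed point. Hence $\sL$ is trivial.
\end{proof}

\begin{theorem}\label{singularities}
Let $T$ be excellent. Then $\Ext^i_T(G,\Gm)$ and $\uExt^i(G,\Gm)(T)$ are torsion for $i>\max(\delta,s(T)+2+\delta)$.
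\end{theorem}

\begin{proof}
Let $j\colon\eta\to T$ be the map from the disjoint union of the spectra of the residue fields at the generic points. Let $\mathscr K$ be the cone of $\Gm\to\R j_*\Gm$. Its cohomology sheaves lie in degrees $-1$, $0$ and $1$. They are tame by Lemma~\ref{generic} and Theorem~\ref{devissage}.

If all points of $T_y$ are mild, then $T_y$ is normal, and the cohomology sheaves of $\mathscr K$ are discrete on it, by Lemmas~\ref{generic} and \ref{mild}. These sheaves therefore have dimension at most $s(T)$. By Proposition~\ref{tame bound}, $\RHom_T(G,\mathscr K)$ lies in degrees at most $s(T)+1+\delta$. Since $\RHom_\eta(G,\Gm)$ lies in degrees at most $\delta$, the assertion about groups follows.

Mildness is preserved by étale base change; for rational singularities, see \cite[\S16]{Lipman69}. The assertion about sheaves thus follows from Proposition~\ref{fppf}.
\end{proof}

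\begin{corollary}\label{integral}
Let $A$ be an abelian scheme over an excellent $\Q$-scheme $T$ all of whose points are mild. Then $\Ext^i_T(A,\Gm)\simeq\HH^{i-1}(T,A^\vee)$ for all $i$.
\end{corollary}

\begin{proof}
Let $R$ be a strict henselization of $T$. Since $A[n]$ is constant over $R$ and $R^\times$ is divisible, $\Ext^q_R(A[n],\Gm)=0$ for $q\geq1$. Thus $\Ext^i_R(A,\Gm)$ is uniquely divisible for $i\geq2$. It is torsion by Theorem~\ref{singularities}, so it vanishes. By the Barsotti--Weil formula, the étale local-to-global spectral sequence has a single nonzero row, given by the cohomology of $A^\vee$.
\end{proof}

Over $\Q$, the groups $\Ext^i_T(\Ga,\Gm)$ and $\uExt^i(\Ga,\Gm)(T)$ are $\Q$-vector spaces. For $G=\Ga$, the theorems above therefore give the integral statements in Theorem~\ref{thm E}.

\section{Isolated singularities and optimality}

Let $k$ be an algebraically closed field, and let $A$ be an abelian variety over $k$.

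\begin{theorem}\label{isolated}
Let $T$ be the henselization of a normal $k$-variety at an isolated singular point. Let $g\colon Y\to T$ be a blow-up with center supported at this point, with $Y$ regular and exceptional divisor $E$. Put $P=(\Pic^0_{nE/k})_{\mathrm{red}}$ for $n\gg0$. Then
\[\Ext^3_T(A,\Gm)_\Q\simeq\Ext^1_k(A,P)_\Q.\]
If $P$ is an extension of an abelian variety $P^{\mathrm{ab}}$ by $\Gm^r\times P^{\mathrm u}$, with $P^{\mathrm u}$ unipotent, then there is an exact sequence
\[\Hom(A,P^{\mathrm{ab}})_\Q\to A^\vee(k)_\Q^{\oplus r}\oplus(\Lie A^\vee\otimes_k\Lie P^{\mathrm u})_\Q\to\Ext^3_T(A,\Gm)_\Q\to0.\]
\end{theorem}

Such a resolution always exists in characteristic zero and in dimension two. Suppose that $k$ is uncountable and $A\neq0$. Since $\Hom(A,P^{\mathrm{ab}})$ has finite rank, the group $\Ext^3_T(A,\Gm)$ is then torsion if and only if $P$ is an abelian variety, in characteristic zero, and if and only if $r=0$, in positive characteristic.

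\begin{proof}
Since $T$ is normal and $Y$ is regular, we have a triangle of rational sheaves
\[\Gm\longrightarrow\R g_*\Gm\longrightarrow\R^1g_*\Gm[-1].\]
By Theorem~\ref{singularities}, $\Ext^i_Y(A,\Gm)_\Q=0$ for $i\geq2$. Hence $\Ext^3_T(A,\Gm)_\Q\simeq\Ext^1_T(A,\R^1g_*\Gm)$. By Lemma~\ref{picard}, the restriction of $\R^1g_*\Gm$ to $A^m\times T$ is the direct image of the sheaf $\Pic_{nE/k}$ on the closed fiber $A^m$, compatibly with the maps between powers of $A$. The group in question is therefore $\Ext^1_k(A,\Pic_{nE/k})_\Q$. This equals $\Ext^1_k(A,P)_\Q$, because the component group is discrete.

The exact sequence follows from Corollary~\ref{generators} and its proof. Here $P^{\mathrm u}$ is a vector group in characteristic zero, and is torsion otherwise.
\end{proof}

Let $\mathbb S_n$ be the henselization of $\mathbb A^n_k$ at the origin.

\begin{theorem}\label{sharp}
For every $d\geq2$, there is a hypersurface $T_d\subset\mathbb S_{d+1}$ such that
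\[\uExt^{d+1}(A,\Gm)(T_d)_\Q=\Ext^{d+1}_{T_d}(A,\Gm)_\Q\simeq A^\vee(k)_\Q.\]
If $k$ has characteristic zero, then for every $d\geq0$ there is a hypersurface $T'_d\subset\mathbb S_{d+1}$ such that $\uExt^d(\Ga,\Gm)(T'_d)=\Ext^d_{T'_d}(\Ga,\Gm)\neq0$.
\end{theorem}

\begin{proof}
The equalities between sections and groups follow from Proposition~\ref{fppf}. Let $T_2$ be defined by
\[xyz+x^4+y^4+z^4=0.\]
Each standard chart of its blow-up at the origin has equation $uv+t(u^4+v^4+1)=0$, which is smooth along $t=0$ in every characteristic. So the blow-up is regular, and $T_2$ is an isolated hypersurface singularity, hence normal. The exceptional divisor $E$ is the triangle $xyz=0$ in $\mathbb P^2_k$, and $\cO_E(-E)=\cO_E(1)$. Since $\HH^1(E,\cO_E(m))=0$ for $m\geq1$, we have $P=\Pic^0_{E/k}=\Gm$. Theorem~\ref{isolated} gives the case $d=2$.

Next, let $X\subset\mathbb S_n$ be a hypersurface with equation $\varphi$, and let $X^+\subset\mathbb S_{n+1}$ be defined by $w(w-\varphi)=0$, where $w$ is the new coordinate. Then $X^+$ is the union of two copies of $\mathbb S_n$ meeting along $X$. On smooth $X^+$-schemes, we have an exact sequence
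\[0\to\mathbb G_{m,X^+}\to\mathbb G_{m,\mathbb S_n}\oplus\mathbb G_{m,\mathbb S_n}\to\mathbb G_{m,X}\to0.\]
By Theorem~\ref{singularities}, $\Ext^i_{\mathbb S_n}(A,\Gm)_\Q=0$ for $i\geq2$. Hence
\[\Ext^{i+1}_{X^+}(A,\Gm)_\Q\simeq\Ext^i_X(A,\Gm)_\Q\qquad\text{for }i\geq2,\]
and we take $T_{d+1}=T_d^+$.

For $\Ga$, the groups $\Ext^i_{\mathbb S_n}(\Ga,\Gm)$ vanish for all $i\geq0$; in degree zero this is because $\mathbb S_n$ is reduced. The analogous isomorphism therefore holds for all $i\geq0$. We take $T'_0=\Spec k[x]/(x^2)$, over which $t\mapsto1+xt$ is a nontrivial character of $\Ga$, and $T'_{d+1}=(T'_d)^+$.
\end{proof}

Finally, let $A$ be a nonzero abelian scheme over an arbitrary scheme $S$. Choose a point $y\in S$ with $A_y\neq0$, and let $k$ be an algebraic closure of the function field of $A^\vee_y$. The generic point is a nontorsion element of $A^\vee(k)$. Theorem~\ref{sharp} thus gives the last assertion of Theorem~\ref{thm A}.

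\end{document}
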